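\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\LOm}{L^2(\Om)}
\newcommand{\LdOm}{L^2(\dOm)}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Krein-Type Resolvent Formulas on Lipschitz Domains]
{An Elementary Approach to Robin-to-Dirichlet Maps and Krein-Type
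Resolvent Formulas on Bounded Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Krein-type resolvent formulas of Gesztesy
and Mitrea for generalized Robin and Dirichlet Laplacians on bounded Lipschitz
domains in $\bbR^n$, $n\ge 2$. This includes the $H^{3/2}$-regularity on which
their Robin-to-Dirichlet map is based. The proof uses translations, the maximum
principle, and Green's formula.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper returns to the work \cite{GM08} of Gesztesy and Mitrea on the
Dirichlet Laplacian $-\Delta_{D,\Om}$ and the generalized Robin Laplacians
$-\Delta_{\Theta,\Om}$ on a bounded Lipschitz domain $\Om\subset\bbR^n$. Their
principal result is the formula
\begin{equation}\label{1.1}
\begin{split}
(-\Delta_{\Theta,\Om}-z)^{-1}&=(-\Delta_{D,\Om}-z)^{-1}\\
&\quad+\big[\wti\ga_N(-\Delta_{D,\Om}-\ol z)^{-1}\big]^*
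M^{(0)}_{\Theta,D,\Om}(z)\big[\wti\ga_N(-\Delta_{D,\Om}-z)^{-1}\big]
\end{split}
\end{equation}
on $\LOm$, together with a version on $(H^1(\Om))^*$
\cite[Theorems 4.15 and 4.16]{GM08}. Here $\wti\ga_N$ is the weak Neumann trace
and $M^{(0)}_{\Theta,D,\Om}(z)$ is the Robin-to-Dirichlet map.

The difficulty lies in the mapping properties of the three factors. One must
show that $\wti\ga_N(-\Delta_{D,\Om}-z)^{-1}$ takes values in $\LdOm$, and that
the Robin problem with data in $\LdOm$ has a solution in $H^{3/2}(\Om)$ with
trace in $H^1(\dOm)$. In \cite{GM08} this is done with layer potentials, on the
basis of \cite{CMM82}, \cite{Ve84}, and \cite{JK95}. The shortest route we know
in the literature combines a variational Krein formula, such as that of Post
\cite{Po16}, with two regularity theorems. The first is due to Ne\v cas
\cite[Ch.\ 5]{Ne67} (see also \cite[Theorem 4.24]{Mc00}), and is proved with
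Rellich's identity on approximating domains. The second is the
$H^{3/2}$-theorem of Jerison and Kenig \cite{JK81}, \cite{JK95}, which rests on
Dahlberg's area integral estimate \cite{Da80}. The proofs of that estimate for
general $n$ which are surveyed in \cite{JK26} use harmonic measure and
good-$\lambda$ inequalities, or layer potentials, or an adapted distance function
combined with Carleson measure and nontangential maximal function estimates
\cite{DKPV97}.

Here we prove both regularity theorems directly, with none of these tools.
Ne\v cas's theorem follows by comparing a solution with its own translates. The
$H^{3/2}$-theorem follows from Green's formula applied to $|\nabla v|^2/q$, where
\begin{equation}\label{1.2}
q=2K\,\partial_nG-|\nabla G|,
\end{equation}
$G$ is a positive harmonic function vanishing on the boundary, and $K$ is
determined by the Lipschitz constant. The function $q$ is comparable to
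$|\nabla G|$ and is superharmonic enough to absorb its own gradient. This is the
main new point of the paper.

Section \ref{s2} contains the hypotheses, the regularity theorem, and the
definition of the Laplacians. Section \ref{s3} treats the Robin and Dirichlet
problems and recovers the properties of the Robin-to-Dirichlet map stated in
\cite[Theorem 3.7]{GM08}. The two Krein formulas are proved in Section
\ref{s4}. Appendix \ref{sA} contains the translation argument and Appendix
\ref{sB} the argument based on \eqref{1.2}. The earlier ideas behind them are
credited at the end of each appendix.

No result of \cite{GM08} is used. Apart from basic functional analysis and
calculus in Sobolev spaces, we rely on the following textbook facts.
\begin{enumerate}
\item[(a)] On a bounded Lipschitz domain the trace
$\ga_D\colon H^1(\Om)\to H^{1/2}(\dOm)$ is bounded and onto, with kernel
$H^1_0(\Om)$. The embeddings $H^1(\Om)\hookrightarrow\LOm$ and
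$H^s(\dOm)\hookrightarrow\LdOm$, $0<s\le1$, are compact \cite[Ch.\ 3]{Mc00}.
\item[(b)] An $H^2$-function on the region above a Lipschitz graph in
$\bbR^{n+1}$ extends to an element of $H^2(\bbR^{n+1})$, and the trace of the
latter on a hyperplane lies in $H^{3/2}(\bbR^n)$ \cite[Ch.\ VI]{St70}.
\item[(c)] If $u\in H^1_{\rm loc}$ and $\Delta u\in L^2_{\rm loc}$, then
$u\in H^2_{\rm loc}$. On a compact region with \emph{smooth} boundary, smooth
boundary data have a harmonic extension which is smooth up to the boundary, and
the maximum principle and Hopf's lemma hold \cite[Chs.\ 3, 6, 8]{GT01}.
\end{enumerate}

Our notation is essentially that of \cite{GM08}. Scalar products are linear in
the second entry, $X^*$ is the space of continuous conjugate linear functionals
on $X$, and $\cB(X,Y)$ is the space of bounded operators from $X$ to $Y$. We
write $(\cdot,\cdot)_\Om$ for the scalar product of $\LOm$, and
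$\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_{1/2}$ for the
pairings of $H^1(\Om)$ with $(H^1(\Om))^*$ and of $H^{1/2}(\dOm)$ with
$H^{-1/2}(\dOm)=(H^{1/2}(\dOm))^*$. These pairings extend the $L^2$ scalar
products. The space $H^{3/2}(\Om)$ consists of the restrictions of elements of
$H^{3/2}(\bbR^n)$, and $H^s(\dOm)$, $0\le s\le1$, is defined through Lipschitz
charts. The outward unit normal is $\nu$, and surface measure is $d\omega$.

\section{Boundary Regularity and Generalized Robin Laplacians}\label{s2}

We begin with the assumptions on the domain and on the boundary operator.

\begin{hypothesis}\label{h2.1}
The set $\Om\subset\bbR^n$, $n\ge2$, is a nonempty bounded Lipschitz domain.
\end{hypothesis}

\begin{hypothesis}\label{h2.2}
In addition to Hypothesis \ref{h2.1}, the operator
$\Theta\in\cB\big(H^{1/2}(\dOm),H^{-1/2}(\dOm)\big)$ satisfies $\Theta^*=\Theta$
and, for some $c_\Theta\in\bbR$,
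\[
\langle f,\Theta f\rangle_{1/2}\ge c_\Theta\|f\|^2_{\LdOm},
\quad f\in H^{1/2}(\dOm).
\]
\end{hypothesis}

\begin{remark}\label{r2.3}
Our $\Theta$ is the operator $\wti\Theta$ of \cite{GM08}, and Hypothesis
\ref{h2.2} consists of the properties (2.1) and (2.2) recorded there. In
\cite{GM08} the form of $\Theta$ is also required to be closed on
$H^{1/2}(\dOm)$. We drop this requirement. Taken literally, it makes
$\Theta+1-c_\Theta$ an isomorphism onto $H^{-1/2}(\dOm)$, which rules out
$\Theta=0$ and conflicts with the compactness in \cite[Hypothesis 4.1]{GM08}.
\end{remark}

For $u\in H^1(\Om)$ with $\Delta u\in\LOm$, the weak Neumann trace
$\wti\ga_Nu\in H^{-1/2}(\dOm)$ is defined by
\begin{equation}\label{2.1}
\langle\ga_D\Phi,\wti\ga_Nu\rangle_{1/2}
=(\nabla\Phi,\nabla u)_\Om+(\Phi,\Delta u)_\Om,\quad\Phi\in H^1(\Om).
\end{equation}
This makes sense by (a), since the right-hand side vanishes on $H^1_0(\Om)$.
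The next theorem contains all the regularity we need.

\begin{theorem}\label{t2.4}
Assume Hypothesis \ref{h2.1}, and let $u\in H^1(\Om)$ with $\Delta u\in\LOm$.
Then $\ga_Du\in H^1(\dOm)$ if and only if $\wti\ga_Nu\in\LdOm$, and in this case
$u\in H^{3/2}(\Om)$. On the space $\cX$ of all such $u$, the norms
\begin{equation}\label{2.2}
\begin{split}
&\|u\|_{H^1(\Om)}+\|\Delta u\|_{\LOm}+\|\ga_Du\|_{H^1(\dOm)},\\
&\|u\|_{H^1(\Om)}+\|\Delta u\|_{\LOm}+\|\wti\ga_Nu\|_{\LdOm}
\end{split}
\end{equation}
are complete and equivalent, and $\cX\hookrightarrow H^{3/2}(\Om)$ continuously.
\end{theorem}

\begin{proof}
We may take $u$ real-valued. Choose real functions $\chi_0\in C_0^\infty(\Om)$
and $\chi_j\in C_0^\infty(\cO_j)$, $1\le j\le m$, with sum one near $\ol\Om$.
Here $\cO_j$ is a bounded open set in which $\Om$ coincides, after a rigid
motion, with the region $D_j$ above the graph of a compactly supported Lipschitz
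function. By (c), $\chi_0u\in H^2(\bbR^n)$. For $j\ge1$ one has
$\Delta(\chi_ju)\in\LOm$ and, by \eqref{2.1} and the divergence theorem,
\[
\ga_D(\chi_ju)=\chi_j\ga_Du,\qquad
\wti\ga_N(\chi_ju)=\chi_j\wti\ga_Nu+(\nu\cdot\nabla\chi_j)\ga_Du.
\]
Hence each of the two boundary conditions holds for $u$ if and only if it holds
for all $\chi_ju$. Regard $\chi_ju$ as a function on $D_j$, equal to zero outside
$\cO_j$. The two conditions then become (i) and (ii) of Lemma \ref{lA.2}, so they
are equivalent. If they hold, Lemma \ref{lB.2} extends $\chi_ju$ to an element of
$H^{3/2}(\bbR^n)$, which a cutoff allows us to take supported in $\cO_j$. Summing
over $j$ gives $u\in H^{3/2}(\Om)$.

Both norms in \eqref{2.2} are complete, because $\ga_Du\in H^{1/2}(\dOm)$ and
$\wti\ga_Nu\in H^{-1/2}(\dOm)$ depend continuously on
$(u,\Delta u)\in H^1(\Om)\times\LOm$. The remaining claims follow from the closed
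graph theorem.
\end{proof}

Next we introduce the Laplacians. Under Hypothesis \ref{h2.2}, define
$T(z)\in\cB\big(H^1(\Om),(H^1(\Om))^*\big)$, $z\in\bbC$, by
\begin{equation}\label{2.3}
\langle\Phi,T(z)u\rangle=(\nabla\Phi,\nabla u)_\Om-z(\Phi,u)_\Om
+\langle\ga_D\Phi,\Theta\ga_Du\rangle_{1/2}.
\end{equation}
Then $T(z)^*=T(\ol z)$. Let $J\colon H^1_0(\Om)\to H^1(\Om)$ be the inclusion.
Its adjoint $R_\Om=J^*\colon(H^1(\Om))^*\to H^{-1}(\Om)$ is restriction to $\Om$.
In the notation of \cite{GM08},
\[
T(z)=-\wti\Delta_{\Theta,\Om}-z,\qquad J^*T(z)J=-\wti\Delta_{D,\Om}-z,
\]
and the second operator does not depend on $\Theta$.

Since $\ga_D\colon H^1(\Om)\to\LdOm$ is compact, for each $\varepsilon>0$ one has
\[
\|\ga_Du\|^2_{\LdOm}\le\varepsilon\|u\|^2_{H^1(\Om)}+C_\varepsilon\|u\|^2_{\LOm}.
\]
So \eqref{2.3} is coercive for large negative $z$. The form with $z=0$ is
therefore closed and bounded from below on $H^1(\Om)$ and on $H^1_0(\Om)$. The
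associated self-adjoint operators in $\LOm$ are $-\Delta_{\Theta,\Om}$ and
$-\Delta_{D,\Om}$. Testing first with $\Phi\in C_0^\infty(\Om)$ and then using
\eqref{2.1} shows that, for $u\in H^1(\Om)$, $F\in\LOm$, and
$g\in H^{-1/2}(\dOm)$,
\begin{equation}\label{2.4}
T(z)u=F+\ga_D^*g\iff(-\Delta-z)u=F\ \text{ and }\ (\wti\ga_N+\Theta\ga_D)u=g.
\end{equation}
In particular, $-\Delta_{\Theta,\Om}$ is the Laplacian with boundary condition
$(\wti\ga_N+\Theta\ga_D)u=0$.

By coercivity and the compactness of $H^1(\Om)\hookrightarrow\LOm$, the operators
$T(z)$ and $J^*T(z)J$ are Fredholm of index zero. Their kernels are those of
$-\Delta_{\Theta,\Om}-z$ and $-\Delta_{D,\Om}-z$. We may thus define
\begin{align*}
R_\Theta(z)&=T(z)^{-1},&&z\in\bbC\backslash\si(-\Delta_{\Theta,\Om}),\\
R_D(z)&=J\big(J^*T(z)J\big)^{-1}J^*,&&z\in\bbC\backslash\si(-\Delta_{D,\Om}).
\end{align*}
Both belong to $\cB\big((H^1(\Om))^*,H^1(\Om)\big)$, both restrict to the usual
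resolvents on $\LOm$, and taking adjoints replaces $z$ by $\ol z$.

Finally, let $u\in H^1(\Om)$ and $w\in(H^1(\Om))^*$ satisfy
$(-\Delta-z)u=R_\Om w$. The ultra weak Neumann trace of \cite{GM08} is defined by
\begin{equation}\label{2.5}
\langle\ga_D\Phi,\wti\ga_{\cN}(u,w)\rangle_{1/2}
=(\nabla\Phi,\nabla u)_\Om-z(\Phi,u)_\Om-\langle\Phi,w\rangle,
\quad\Phi\in H^1(\Om).
\end{equation}
It equals $\wti\ga_Nu$ when $w\in\LOm$. We set
\[
N(z)w=\wti\ga_{\cN}\big(R_D(z)w,w\big),\qquad
N(z)\in\cB\big((H^1(\Om))^*,H^{-1/2}(\dOm)\big).
\]

\begin{lemma}\label{l2.5}
Assume Hypothesis \ref{h2.2} and let $z\in\bbC\backslash\si(-\Delta_{D,\Om})$.
Then
\begin{gather}
\ga_D^*N(z)=T(z)R_D(z)-I,\qquad N(\ol z)^*\ga_D=R_D(z)T(z)-I,\label{2.6}\\
R_D(z)T(z)R_D(z)=R_D(z).\label{2.7}
\end{gather}
\end{lemma}

\begin{proof}
Since $\ga_DR_D(z)=0$, the first identity in \eqref{2.6} is \eqref{2.5} with
$u=R_D(z)w$. The second is the adjoint of the first, taken at $\ol z$. Identity
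\eqref{2.7} is immediate from the definition of $R_D(z)$.
\end{proof}

\section{Boundary Value Problems and the Robin-to-Dirichlet Map}\label{s3}

Let $z\in\bbC\backslash\si(-\Delta_{\Theta,\Om})$ and $g\in H^{-1/2}(\dOm)$. By
\eqref{2.4}, the Robin problem
\begin{equation}\label{3.1}
(-\Delta-z)u=0\ \text{ in }\Om,\qquad(\wti\ga_N+\Theta\ga_D)u=g\ \text{ on }\dOm,
\end{equation}
has the unique solution $u_\Theta=R_\Theta(z)\ga_D^*g$ in $H^1(\Om)$. The
Robin-to-Dirichlet map $g\mapsto\ga_Du_\Theta$ at this level of regularity is
therefore
\begin{equation}\label{3.2}
\wti M^{(0)}_{\Theta,D,\Om}(z)=\ga_DR_\Theta(z)\ga_D^*
\in\cB\big(H^{-1/2}(\dOm),H^{1/2}(\dOm)\big).
\end{equation}
For solutions in $H^{3/2}(\Om)$ we add the compactness assumption of
\cite[Hypothesis 3.1]{GM08}.

\begin{hypothesis}\label{h3.1}
Hypothesis \ref{h2.2} holds, and $\Theta$ maps $H^1(\dOm)$ compactly into $\LdOm$.
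\end{hypothesis}

\begin{theorem}\label{t3.2}
Assume Hypothesis \ref{h3.1} and let
$z\in\bbC\backslash\si(-\Delta_{\Theta,\Om})$. For every $g\in\LdOm$, problem
\eqref{3.1} has a unique solution $u_\Theta\in H^{3/2}(\Om)$. The map
$g\mapsto u_\Theta$ is bounded from $\LdOm$ to $\cX$, and
\begin{equation}\label{3.3}
u_\Theta=\big[\ga_D(-\Delta_{\Theta,\Om}-\ol z)^{-1}\big]^*g.
\end{equation}
\end{theorem}

\begin{proof}
Consider the maps from $\cX$ to $\LOm\oplus\LdOm$ given by
\[
A_0u=\big((1-\Delta)u,\,\wti\ga_Nu\big),\qquad
Au=\big((-\Delta-z)u,\,(\wti\ga_N+\Theta\ga_D)u\big).
\]
The Riesz representation theorem in $H^1(\Om)$ solves $A_0u=(F,g)$ uniquely, and
the solution lies in $\cX$ because $\wti\ga_Nu=g\in\LdOm$. So $A_0$ is an
isomorphism. By Theorem \ref{t2.4}, $\ga_D\in\cB(\cX,H^1(\dOm))$, and hence
$A-A_0$ is compact. By \eqref{2.4}, $A$ is injective. Thus $A$ is an isomorphism,
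and $u_\Theta=A^{-1}(0,g)\in\cX\hookrightarrow H^{3/2}(\Om)$. Uniqueness holds
already in $H^1(\Om)$, and \eqref{3.3} follows from
$R_\Theta(z)\ga_D^*=[\ga_DR_\Theta(\ol z)]^*$.
\end{proof}

\begin{theorem}\label{t3.3}
Assume Hypothesis \ref{h2.1} and let $z\in\bbC\backslash\si(-\Delta_{D,\Om})$.
Then
\begin{equation}\label{3.4}
N(z)\big|_{\LOm}=\wti\ga_N(-\Delta_{D,\Om}-z)^{-1}\in\cB\big(\LOm,\LdOm\big),
\end{equation}
and
\begin{equation}\label{3.5}
N(\ol z)^*f=\big[\wti\ga_N(-\Delta_{D,\Om}-\ol z)^{-1}\big]^*f,
\quad f\in H^{1/2}(\dOm).
\end{equation}
For every $f\in H^1(\dOm)$, the problem $(-\Delta-z)u=0$, $\ga_Du=f$, has a unique
solution $u_D\in H^{3/2}(\Om)$. The map $f\mapsto u_D$ is bounded from $H^1(\dOm)$
to $\cX$, and $u_D=-N(\ol z)^*f$.
\end{theorem}

\begin{proof}
The range of $(-\Delta_{D,\Om}-z)^{-1}$ consists of functions with zero trace. By
Theorem \ref{t2.4}, this operator is bounded from $\LOm$ to $\cX$, which gives
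\eqref{3.4}. Then \eqref{3.5} holds because the pairings extend the $L^2$ scalar
products.

Given $f\in H^1(\dOm)$, choose $\Phi\in H^1(\Om)$ with $\ga_D\Phi=f$. By
\eqref{2.6}, with $\Theta=0$,
\[
u_D:=-N(\ol z)^*f=\Phi-R_D(z)T(z)\Phi.
\]
This function has trace $f$ and satisfies $J^*T(z)u_D=0$, that is,
$(-\Delta-z)u_D=0$. It is the only solution in $H^1(\Om)$, since
$z\notin\si(-\Delta_{D,\Om})$. Theorem \ref{t2.4} gives $u_D\in\cX$ and the bound.
\end{proof}

Under Hypothesis \ref{h3.1}, the Robin-to-Dirichlet and Dirichlet-to-Robin maps
of \cite{GM08} are
\begin{align*}
M^{(0)}_{\Theta,D,\Om}(z)g&=\ga_Du_\Theta,
&&g\in\LdOm,\ z\notin\si(-\Delta_{\Theta,\Om}),\\
M^{(0)}_{D,\Theta,\Om}(z)f&=-(\wti\ga_N+\Theta\ga_D)u_D,
&&f\in H^1(\dOm),\ z\notin\si(-\Delta_{D,\Om}).
\end{align*}

\begin{theorem}\label{t3.4}
Assume Hypothesis \ref{h3.1}. For $z$ as in the definitions above,
\begin{align*}
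M^{(0)}_{\Theta,D,\Om}(z)
&=\ga_D\big[\ga_D(-\Delta_{\Theta,\Om}-\ol z)^{-1}\big]^*
\in\cB\big(\LdOm,H^1(\dOm)\big),\\
M^{(0)}_{D,\Theta,\Om}(z)
&=(\wti\ga_N+\Theta\ga_D)
\big[(\wti\ga_N+\Theta\ga_D)(-\Delta_{D,\Om}-\ol z)^{-1}\big]^*
\in\cB\big(H^1(\dOm),\LdOm\big).
\end{align*}
The first operator is compact in $\LdOm$ and is the restriction of
$\wti M^{(0)}_{\Theta,D,\Om}(z)$. If $z$ lies in neither spectrum, then
$M^{(0)}_{\Theta,D,\Om}(z)=-M^{(0)}_{D,\Theta,\Om}(z)^{-1}$.
\end{theorem}

\begin{proof}
The formulas and bounds follow from Theorems \ref{t3.2} and \ref{t3.3}, since
$\ga_D(-\Delta_{D,\Om}-\ol z)^{-1}=0$. Compactness follows from (a), and the
restriction property from uniqueness in \eqref{3.1}. If $z$ lies in neither
spectrum, then $\ga_D$ and $\wti\ga_N+\Theta\ga_D$ map
$\{u\in\cX\,|\,(-\Delta-z)u=0\}$ bijectively onto $H^1(\dOm)$ and $\LdOm$,
respectively. This gives the last claim.
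\end{proof}

\section{The Krein-Type Resolvent Formulas}\label{s4}

We now prove the two principal results. The first is
\cite[Theorem 4.15]{GM08}, without the compactness assumption made there.

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h2.2} and let
$z\in\bbC\backslash(\si(-\Delta_{\Theta,\Om})\cup\si(-\Delta_{D,\Om}))$. Then, on
$(H^1(\Om))^*$,
\begin{equation}\label{4.1}
\big(-\wti\Delta_{\Theta,\Om}-z\big)^{-1}
=\big(-\wti\Delta_{D,\Om}-z\big)^{-1}R_\Om
+N(\ol z)^*\,\wti M^{(0)}_{\Theta,D,\Om}(z)\,N(z),
\end{equation}
where
$N(z)w=\wti\ga_{\cN}\big(\big(-\wti\Delta_{D,\Om}-z\big)^{-1}R_\Om w,w\big)$.
\end{theorem}

\begin{proof}
Write $T=T(z)$ and $R_D=R_D(z)$. By \eqref{3.2} and Lemma \ref{l2.5},
\begin{align*}
N(\ol z)^*\wti M^{(0)}_{\Theta,D,\Om}(z)N(z)
&=(R_DT-I)\,T^{-1}\,(TR_D-I)\\
&=R_DTR_D-2R_D+T^{-1}=T^{-1}-R_D.\qedhere
\end{align*}
\end{proof}

The second is \cite[Theorem 4.16]{GM08}.

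\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h3.1} and let
$z\in\bbC\backslash(\si(-\Delta_{\Theta,\Om})\cup\si(-\Delta_{D,\Om}))$. Then
\eqref{1.1} holds on $\LOm$. Its last term is the composition of bounded
operators
\[
\LOm\to\LdOm\to H^1(\dOm)\to H^{3/2}(\Om).
\]
\end{theorem}

\begin{proof}
Apply \eqref{4.1} to $F\in\LOm$. By \eqref{3.4},
$N(z)F=\wti\ga_N(-\Delta_{D,\Om}-z)^{-1}F\in\LdOm$. On $\LdOm$ the map
$\wti M^{(0)}_{\Theta,D,\Om}(z)$ equals $M^{(0)}_{\Theta,D,\Om}(z)$ and takes
values in $H^1(\dOm)$, by Theorem \ref{t3.4}. Now \eqref{3.5} identifies the
remaining factor. The bounds are those of Theorems \ref{t3.3} and \ref{t3.4}.
\end{proof}

\begin{remark}\label{r4.3}
$(i)$ The same proof gives \eqref{1.1} under Hypothesis \ref{h2.2} alone, if the
middle factor is read as the restriction of \eqref{3.2} to $\LdOm$.

$(ii)$ A potential $V\in L^\infty(\Om)$ is included by adding $(\Phi,Vu)_\Om$ to
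\eqref{2.3} and \eqref{2.5}. Theorem \ref{t2.4} does not involve $V$, and the
other proofs are unchanged. If $V$ is not real-valued, the operators evaluated at
$\ol z$ are formed with $\ol V$.
\end{remark}

Variational formulas of the type \eqref{4.1} are well known; see \cite{Po16} and
the references there. The proof of Theorem \ref{t4.1} is a condensed form of that
algebra, and we claim no novelty for it. Other treatments of Krein formulas on
Lipschitz domains, which build on the $H^{3/2}$-theory, are given in \cite{BM14}
and \cite{BGM25}.

\appendix

\section{Translations in a Lipschitz Graph Domain}\label{sA}

In both appendices all functions are real-valued. We write $x=(x',x_n)$ and denote
by $e_n$ the last coordinate vector.

\begin{hypothesis}\label{hA.1}
The function $\varphi\colon\bbR^{n-1}\to\bbR$ has compact support and Lipschitz
constant $L$, and $D=\{x\,|\,x_n>\varphi(x')\}$. The function $v\in H^1(D)$ has
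bounded support, and $\Delta v\in L^2(D)$.
\end{hypothesis}

We denote the norms of $L^2(D)$ and $L^2(\bbR^{n-1})$ by $\|\cdot\|_D$ and
$\|\cdot\|_{n-1}$, and put
\begin{gather*}
K=(1+L^2)^{1/2},\qquad d(x)=x_n-\varphi(x'),\qquad\Sigma_t=\{0<d<t\},\\
w_s(x')=w(x',\varphi(x')+s),\qquad(\tau_tw)(x)=w(x+te_n),\qquad
E(t)=\int_{\Sigma_t}|\nabla v|^2\,dx.
\end{gather*}
The map $(x',s)\mapsto(x',\varphi(x')+s)$ is bi-Lipschitz and preserves measure.
For $w\in H^1(D)$ it follows that $s\mapsto w_s$ is continuous from $[0,\infty)$ to
$L^2(\bbR^{n-1})$, that $w_0$ is the trace of $w$, and that
\begin{equation}\label{A.1}
w_t-w_s=\int_s^t(\partial_nw)_r\,dr,\quad0\le s\le t.
\end{equation}
The functional
\[
\ell(w)=(\nabla w,\nabla v)_D+(w,\Delta v)_D,\quad w\in H^1(D),
\]
vanishes whenever $w_0=0$.

\begin{lemma}\label{lA.2}
Assume Hypothesis \ref{hA.1}. Then the following are equivalent:
\begin{enumerate}
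\item[(i)] $v_0\in H^1(\bbR^{n-1})$.
\item[(ii)] There is $g\in L^2(\bbR^{n-1})$ such that $\ell(w)=\int w_0\,g\,dx'$
for all $w\in H^1(D)$.
\item[(iii)] $E(t)=O(t)$ as $t\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(iii). Translate $v$ upward and fill the gap with its boundary
values. That is, let $h(x)=v_0(x')$ on $\Sigma_t$ and $h(x)=v(x-te_n)$ on
$D\backslash\Sigma_t$. Then $h\in H^1(D)$, $h_0=v_0$, and
\[
\|\nabla h\|_D^2=\|\nabla v\|_D^2+t\|\nabla v_0\|^2_{n-1}.
\]
Since $h_s=v_{\max(s-t,0)}$, \eqref{A.1} gives
$\|h-v\|_D\le t\|\partial_nv\|_D$. Using $\ell(h-v)=0$, we obtain
\begin{align*}
\|\nabla(h-v)\|_D^2
&=\|\nabla h\|_D^2-\|\nabla v\|_D^2-2(\nabla(h-v),\nabla v)_D\\
&=t\|\nabla v_0\|^2_{n-1}+2(h-v,\Delta v)_D=O(t).
\end{align*}
As $\int_{\Sigma_t}|\nabla h|^2dx=t\|\nabla v_0\|^2_{n-1}$, the triangle inequality
on $\Sigma_t$ yields $E(t)=O(t)$.

(ii)$\Rightarrow$(iii). Translate downward and take $w=v-\tau_tv$. By \eqref{A.1},
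$\|w\|_D\le t\|\partial_nv\|_D$ and $\|w_0\|^2_{n-1}\le tE(t)$. Therefore
\begin{align*}
\tfrac12E(t)&=\tfrac12\big(\|\nabla v\|_D^2-\|\nabla\tau_tv\|_D^2\big)
\le(\nabla w,\nabla v)_D\\
&\le\|g\|_{n-1}\big(tE(t)\big)^{1/2}+t\|\partial_nv\|_D\|\Delta v\|_D,
\end{align*}
and so $E(t)=O(t)$.

(iii)$\Rightarrow$(i). The averages $f^t=t^{-1}\int_0^tv_s\,ds$ tend to $v_0$ in
$L^2(\bbR^{n-1})$. By the chain rule, $\|\nabla f^t\|^2_{n-1}\le K^2E(t)/t$. Weak
compactness gives $v_0\in H^1(\bbR^{n-1})$.

(iii)$\Rightarrow$(ii). Let $\eta=\max(1-d/t,0)$, so that $|\nabla\eta|\le K/t$.
For fixed $w\in H^1(D)$,
\[
\ell(w)=\ell(\eta w)=\int_{\Sigma_t}w\,\nabla\eta\cdot\nabla v\,dx+o(1)
\quad\text{as }t\downarrow0.
\]
The integral is at most
$K\big(t^{-1}\int_0^t\|w_s\|^2_{n-1}ds\big)^{1/2}(E(t)/t)^{1/2}$ in absolute value.
Hence $|\ell(w)|\le C\|w_0\|_{n-1}$, and the Riesz theorem provides $g$.
\end{proof}

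The equivalence of (i) and (ii) is Ne\v cas's theorem. The idea of comparing a
variational solution with its translates on a Lipschitz domain is taken from
Savar\'e \cite{Sa98}, who used it to obtain regularity in
$B^{3/2}_{2,\infty}$. That space is larger than $H^{3/2}$, so a further argument
is needed.

\section{A Weighted Estimate for Second Derivatives}\label{sB}

We keep the notation of Appendix \ref{sA}. Matrices carry the Hilbert--Schmidt
norm. Fix $R>0$ with $\supp\varphi\subset(-R,R)^{n-1}$ and $\max|\varphi|<R$, and
let $Q=(-R,R)^n$.

\begin{lemma}\label{lB.1}
There is a constant $C=C(n,L,R)$ such that, for all $u\in C_0^\infty(Q)$,
\begin{equation}\label{B.1}
\int_Dd\,|\nabla^2u|^2\,dx
\le C\big(\|(\nabla u)_0\|^2_{n-1}+\|\nabla u\|_D^2+\|\Delta u\|_D^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $u$, each term in \eqref{B.1} is continuous under uniform convergence
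of $\varphi$. Mollification does not increase $L$, so we may assume that $\varphi$
is smooth. We identify opposite faces of $[-R,R]^{n-1}$ and work in the region
$P=\{\varphi(x')<x_n<3R\}$ over the resulting torus. Its closure is compact, and
its boundary consists of the smooth graph $\Gamma$ and a flat top. Let
$G\in C^\infty(\ol P)$ be harmonic with $G=0$ on $\Gamma$ and $G=1$ on the top, and
put $p=|\nabla G|$.

\emph{Step 1: the gradient of $G$.} We claim that
\begin{equation}\label{B.2}
0<\partial_nG\le p\le K\,\partial_nG,\qquad G\le4R\,\partial_nG\quad\text{on }\ol P.
\end{equation}
On $\Gamma$ one has $\partial_nG>0$ by Hopf's lemma. The maximum principle gives
$G\le(x_n+R)/(4R)$ with equality on the top, so $\partial_nG\ge1/(4R)$ there.
Moreover, $\nabla G$ is normal to $\partial P$. Thus \eqref{B.2} holds on
$\partial P$. It extends to $\ol P$ by the maximum principle, applied to the
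harmonic functions $\partial_nG$, $4R\,\partial_nG-G$, and
$K\partial_nG-\xi\cdot\nabla G$ for constant unit vectors $\xi$.

\emph{Step 2: the weight.} Define the smooth functions
\[
q=2K\,\partial_nG-p,\qquad\beta=\nabla q/q,\qquad\rho=G/q.
\]
By \eqref{B.2}, $p\le q\le2Kp$ and $\rho\le4R$. For $x\in P\cap Q$, the periodic
function $G$ is positive and harmonic in the ball of radius $d(x)/K$ about $x$.
The mean value property then gives $p(x)\le nKG(x)/d(x)$. Hence
\begin{equation}\label{B.3}
\frac{d}{2nK^2}\le\rho\le4R\quad\text{on }P\cap Q.
\end{equation}

The Hessian $H=\nabla^2G$ is symmetric with trace zero. Each of its eigenvalues
$\lambda$ is minus the sum of the others, so $\lambda^2\le(n-1)(|H|^2-\lambda^2)$,
that is, $\lambda^2\le(1-1/n)|H|^2$. Since $\nabla p=H\nabla G/p$ and
$\Delta(p^2)=2|H|^2$, it follows that
\[
p\,\Delta p=|H|^2-|\nabla p|^2\ge|H|^2/n.
\]
Also $\Delta q=-\Delta p$ and $|\nabla q|\le(2K+1)|H|$. With
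$\kappa=n^{-1}(2K+1)^{-2}$, we conclude that
\begin{equation}\label{B.4}
-\frac{\Delta q}{q}=\frac{q\,\Delta p}{q^2}\ge\frac{p\,\Delta p}{q^2}
\ge\kappa|\beta|^2.
\end{equation}

\emph{Step 3: Green's formula.} For smooth $U$, direct differentiation and
\eqref{B.4} give
\begin{equation}\label{B.5}
\begin{split}
q\,\Delta\Big(\frac{U^2}{q}\Big)
&=2|\nabla U-U\beta|^2-U^2\frac{\Delta q}{q}+2U\Delta U\\
&\ge\frac\kappa4\big(|\nabla U|^2+U^2|\beta|^2\big)+2U\Delta U,
\end{split}
\end{equation}
where we used $|\nabla U|^2\le2|\nabla U-U\beta|^2+2U^2|\beta|^2$ and $\kappa\le1$.
Take $U=\partial_ju$, which vanishes near the top. On $\Gamma$ we have $G=0$ and
$\partial_\nu G=-p$, so
\[
\int_PG\,\Delta\Big(\frac{U^2}{q}\Big)dx=\int_\Gamma\frac pq\,U^2\,d\omega
\le K\|U_0\|^2_{n-1}.
\]
Multiplying \eqref{B.5} by $\rho$, integrating, and summing over $j$, we obtain
\begin{equation}\label{B.6}
\frac\kappa4\int_P\rho\big(|\nabla^2u|^2+|\beta|^2|\nabla u|^2\big)dx
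\le K\|(\nabla u)_0\|^2_{n-1}-2\int_P\rho\,\nabla u\cdot\nabla\Delta u\,dx.
\end{equation}
Now $\rho=0$ on $\Gamma$, $\nabla\rho=\nabla G/q-\rho\beta$, and $|\nabla G|\le q$.
An integration by parts shows that the last term in \eqref{B.6} equals
\begin{align*}
&2\int_P\big(\rho\,\Delta u+\nabla\rho\cdot\nabla u\big)\Delta u\,dx\\
&\quad\le\int_P\Big(\Big(2+\frac4\kappa\Big)\rho\,|\Delta u|^2
+2|\nabla u||\Delta u|+\frac\kappa4\,\rho\,|\beta|^2|\nabla u|^2\Big)dx.
\end{align*}
The terms containing $\beta$ cancel, and \eqref{B.3} yields \eqref{B.1}.
\end{proof}

\begin{lemma}\label{lB.2}
Assume Hypothesis \ref{hA.1} and suppose that $E(t)=O(t)$ as $t\downarrow0$. Then
$v$ is the restriction to $D$ of an element of $H^{3/2}(\bbR^n)$.
\end{lemma}

\begin{proof}
Choose $R$ so large that also $\supp v\subset Q$. For $s>0$, the function
$\tau_sv$ belongs to $H^2(D)$ by (c), and its support in $\ol D$ is a compact
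subset of $Q$. It is therefore a limit in $H^2(D)$ of functions in
$C_0^\infty(Q)$, and \eqref{B.1} applies to it:
\[
\int_D\max(d-s,0)\,|\nabla^2v|^2\,dx
\le C\big(\|(\nabla v)_s\|^2_{n-1}+\|\nabla v\|_D^2+\|\Delta v\|_D^2\big).
\]
Average over $0<s<t$. The first term on the right becomes $E(t)/t$. Letting
$t\downarrow0$ gives
\begin{equation}\label{B.7}
\int_Dd\,|\nabla^2v|^2\,dx<\infty.
\end{equation}

Define $W(x,t)=v(x+te_n)$ on $D\times(0,\infty)$. For measurable $h$, Fubini's
theorem gives
\[
\int_0^\infty\!\!\int_D|h(x+te_n)|^2\,dx\,dt=\int_Dd\,|h|^2\,dx.
\]
Since $d$ is bounded on $\supp v$, this and \eqref{B.7} show that
$W\in H^2(D\times(0,\infty))$. In the rotated coordinates $a=(x_n+t)/\sqrt2$,
$b=(x_n-t)/\sqrt2$, the set $D\times(0,\infty)$ is the region
$a>\max(\sqrt2\,\varphi(x')-b,\,b)$ above a Lipschitz graph. By (b), $W$ extends
to an element of $H^2(\bbR^{n+1})$, whose trace on $\{t=0\}$ lies in
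$H^{3/2}(\bbR^n)$. This trace equals $v$ on $D$, because $W(\cdot,t)\to v$ in
$L^2(D)$ as $t\downarrow0$.
\end{proof}

Lemma \ref{lB.1} is a version, for gradients, of one direction of Dahlberg's
estimate \cite{Da80}. The opposite direction is neither needed nor proved here.
The closest earlier arguments are planar. Kenig \cite{Ke80} and Coifman, Jones,
and Semmes \cite{CJS89} pass to a half-plane by a conformal map, whose derivative
takes values in a sector and makes $G/|\nabla G|$ comparable to the distance to
the boundary. The argument in \cite{CJS89} then proceeds by Green's formula. The
cone condition \eqref{B.2} and the weight $\rho$ are our substitutes in $\bbR^n$.
The lower bound for $p\,\Delta p$ is the inequality of Stein and Weiss
\cite{SW60}. Inserting an auxiliary function into Green's formula in order to
avoid Carleson's embedding theorem is the idea behind Uchiyama's lemma
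(cf.\ \cite{PTW07}). The passage from \eqref{B.7} to $H^{3/2}$ is the classical
trace method of J.-L.\ Lions. We are not aware of an earlier use of the weight
\eqref{1.2} for this purpose.

\end{document}
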